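\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=0.96in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bn}{\mathbf n}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

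\title[Incompressible limit and initial layer]{Incompressible limit and initial layer for a two-species Brinkman model with arbitrary integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two cell populations moved by an external drift and by Brinkman's law, with pressure $p=n^k$. We prove the incompressible limit $k\to\infty$, with strong convergence of the densities and the pressure along a subsequence, for all nonnegative initial data that converge in $L^1$. Nothing is assumed about the initial pressures or the supports. The drift potential $V$ only needs bounded gradient and Laplacian, and the growth rates only need to be continuous and nonincreasing. In particular, the initial density may exceed the congestion threshold. It then collapses in an initial layer. We identify this layer as a congested Brinkman flow in logarithmic time, governed by the slopes of the growth rates at infinity whenever these exist. Finally, we show that for data below the threshold the whole sequence converges if $\Delta V$ is Lipschitz, and that this can fail if $\Delta V$ is H\"older continuous of every order less than one.
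\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the stiff limit of the tissue growth model
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t n^{(i)}&=\nabla\cdot\big(n^{(i)}\nabla(W+V)\big)+n^{(i)}G^{(i)}(p),\qquad i=1,2,\\
-\nu\Delta W+W&=p,
\end{aligned}
\end{equation}
posed on $Q_T=\Rd\times(0,T)$, with $d\geq1$ and $\nu>0$. Here $n^{(1)},n^{(2)}\geq0$ are cell densities, $V$ is a given potential, and the pressure is $p=n^k$, where $n=n^{(1)}+n^{(2)}$. As $k\to\infty$ the power law formally turns into the constraint
\begin{equation}\label{eq:graph}
0\leq n\leq1,\qquad p\geq0,\qquad p(1-n)=0.
\end{equation}
Our aim is to justify this limit without any preparation of the initial data, and to find the initial value of the limit when the data violate \eqref{eq:graph}.

\medskip
\textbf{Historical background.}
For the porous medium equation $\partial_tn=\Delta n^k$ the limit is known for every nonnegative integrable datum. The part of the datum above one spreads instantaneously into a mesa, which is described by an obstacle problem \cite{CF,BBH}; see \cite{GQ} for problems with boundary data. Evans, Feldman and Gariepy \cite{EFG} and B\'enilan, Evans and Gariepy \cite{BEG} showed that, for homogeneous contraction semigroups, such a collapse becomes an evolution problem after a rescaling of time. Growth terms were brought into the stiff limit in \cite{PQV}.

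\medskip
\textbf{The Brinkman system.}
The $L^1$-contraction behind the theory of mesas is not available for \eqref{eq:sys}. The stiff limit was obtained for one species by Perthame and Vauchelet \cite{PV}, and with locally uniform convergence by Kim and Turanova \cite{KT}. Both works use data prepared so as to exclude initial layers. Two species were treated in \cite{DS,DPSV}. The joint limit $k\to\infty$, $\nu\to0$ was established in \cite{DJK} for uniformly bounded initial pressures.

The closest result to ours is that of D\k{e}biec, Neumann and Schmidtchen \cite[Theorem 1.3]{DNS}. They prove convergence along a subsequence for data converging in $L^1$, provided that
\begin{itemize}
\item the initial densities are bounded in $L^{\mathfrak p}$, with $\mathfrak p\geq2$ and $\mathfrak p>d/2$, the initial pressures are bounded in $L^1\cap L^{\mathfrak q}$ for a sufficiently large $\mathfrak q$, and the union of the initial supports has finite measure;
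\item $\nabla V,\Delta V\in L^\infty$, $\nabla V\in L^\infty_tH^1_x$, $\nabla\Delta V\in L^1_tL^\infty_x$ and $\partial_t\Delta V\in L^1_tL^{\mathfrak p'}_x$;
\item the $G^{(i)}$ are $C^1$, grow at most polynomially, and satisfy $\partial_pG^{(i)}<-\alpha<0$.
\end{itemize}
The bound on the initial pressures forces the limiting datum to lie below one. It excludes, for instance, any fixed smooth datum whose maximum exceeds one.

\subsection{Our contributions}
We write $\bn=(n^{(1)},n^{(2)})$ and denote by $L^1_+$ the set of pairs of nonnegative functions in $L^1(\Rd)$. The norm of $L^r(\Rd)$ is $\norm{\cdot}_r$. Brinkman's law is always solved by $W=K\star p$, where $K$ is the fundamental solution of $1-\nu\Delta$. The following assumption is in force throughout.

\begin{assumption}\label{as:main}
$\nabla V,\Delta V\in L^\infty(Q_T)$, and $G^{(1)},G^{(2)}:[0,\infty)\to\R$ are continuous and nonincreasing.
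\end{assumption}

This is weaker than what is assumed in \cite{DNS} for the existence of bounded solutions at fixed $k$. It includes the conservative case $G^{(i)}=0$.

\begin{definition}\label{def:sol}
Let $k\geq1$. A \emph{$k$-solution} is a function $\bn\in C([0,T];L^1_+)$ which is bounded on $\Rd\times[\tau,T]$ for every $\tau>0$ and solves \eqref{eq:sys} in distributions with $p=n^k$. A \emph{limit solution} is a pair $(\bn,p)\in C([0,T];L^1_+)\times L^\infty(Q_T)$ which solves \eqref{eq:sys} in distributions and satisfies \eqref{eq:graph} a.e. In both cases the datum is $\bn(0)$.
\end{definition}

\subsubsection{Existence result}

\begin{theorem}\label{thm:exist}
For every $k\geq1$ and $\bn^\ini\in L^1_+$ there is a $k$-solution with datum $\bn^\ini$. Every such solution satisfies
\begin{equation}\label{eq:smooth}
\norm{p(t)}_\infty\leq C\Big(1+\frac1{kt}\Big),
\end{equation}
where $C$ is independent of $k$ and depends on the datum only through a bound on its mass.
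\end{theorem}

The solutions of \cite{DNS} lie in $C([0,T];L^1_+)$ and are limits of bounded solutions. They therefore satisfy \eqref{eq:smooth} and are $k$-solutions.

\subsubsection{Passage to the stiff limit}
Our main result is the following.

\begin{theorem}\label{thm:stiff}
Let $\bn_k$ be $k$-solutions whose data satisfy $\bn_k^\ini\to\bn^\ini$ in $L^1$ as $k\to\infty$. There is a limit solution $(\bn_\infty,p_\infty)$ such that, along a subsequence and for every $r\in[1,\infty)$,
\begin{equation}\label{eq:conv}
\sup_{1/k\leq t\leq T}\norm{\bn_k(t)-\bn_\infty(t)}_r+\int_{1/k}^T\norm{p_k-p_\infty}_r^r\dd t\longrightarrow0.
\end{equation}
In particular $\bn_k\to\bn_\infty$ in $L^1(Q_T)$. The complementarity relation
\begin{equation}\label{eq:compl}
p_\infty\Big(W_\infty-p_\infty+\nu\Delta V+\nu\sum_in_\infty^{(i)}G^{(i)}(p_\infty)\Big)=0
\end{equation}
holds a.e. Moreover, $\bn_\infty(0)=\bn^\ini$ if and only if $n^\ini\leq1$. In that case $\bn_k\to\bn_\infty$ in $C([0,T];L^1)$ and $p_k\to p_\infty$ in $L^1(Q_T)$.
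\end{theorem}

The case $n^\ini\leq1$ contains \cite[Theorem 1.3]{DNS}; the $L^2$-convergence of $W_k$ stated there follows by interpolation with the bounds available under its hypotheses. In particular, the condition on the supports is not needed.

\subsubsection{The initial layer}
If $n^\ini$ exceeds one, the initial pressure is exponentially large in $k$, and $\bn_\infty(0)$ depends on the growth rates at infinity.

\begin{assumption}\label{as:slopes}
The limits $a_i=-\lim_{p\to\infty}G^{(i)}(p)/p\in[0,\infty]$ exist, and the species are labelled so that $a_1\leq a_2$. If $a_1=a_2=\infty$, then, possibly after relabelling, $G^{(1)}(p)/G^{(2)}(p)\to\kappa\in[0,1]$ as $p\to\infty$.
\end{assumption}

Some condition of this kind is needed to determine $\bn_\infty(0)$; see Remark~\ref{rem:osc}. Let $F=\{i:a_i<\infty\}$. The \emph{collapse problem} asks for nonnegative functions $\rho^{(i)}\in C([-\infty,0];L^1(\Rd))$, $i\in F$, and $q\in L^\infty(\Rd\times(-\infty,0))$ such that
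\begin{equation}\label{eq:collapse}
\begin{gathered}
\partial_s\rho^{(i)}=\nabla\cdot(\rho^{(i)}\nabla U)-a_i\rho^{(i)}q,\qquad-\nu\Delta U+U=q,\\
\rho:=\sum_{i\in F}\rho^{(i)}\leq e^{-s},\qquad q\,(e^{-s}-\rho)=0,\qquad\rho^{(i)}(-\infty)=n^{(i),\ini}.
\end{gathered}
\end{equation}
Thus the congestion threshold is lowered from $+\infty$ to $1$, and the drift plays no role. If $F$ is empty, then $q=0$.

\begin{theorem}\label{thm:layer}
In Theorem~\ref{thm:stiff}, let Assumption~\ref{as:slopes} hold. There is a solution of \eqref{eq:collapse} such that, along a further subsequence and in $L^1(\Rd)$,
\[
n_k^{(i)}(e^{ks}/k)\to\rho^{(i)}(s)\quad(i\in F,\ s\leq0),\qquad\int_0^{1/k}p_k\dd t\to\int_{-\infty}^0q\dd s.
\]
The datum of the limit solution is given as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a_i<\infty$, then $n_\infty^{(i)}(0)=\rho^{(i)}(0)$.
\item If $a_1<a_2=\infty$, then $n_\infty^{(2)}(0)=\min\{\bar\rho(0),1-\rho^{(1)}(0)\}$. Here $\bar\rho:[-\infty,0]\to L^1(\Rd)$ is a nonnegative weakly continuous solution of $\partial_s\bar\rho=\nabla\cdot(\bar\rho\nabla U)$ with $\bar\rho(-\infty)=n^{(2),\ini}$, and it is bounded if $n^{(2),\ini}$ is.
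\item If $a_1=a_2=\infty$, then $n_\infty(0)=\min\{n^\ini,1\}$. The two species are determined by
\[
\bn_\infty(0)=\big(e^{-\kappa A}n^{(1),\ini},\,e^{-A}n^{(2),\ini}\big)\quad\text{for some }A(x)\geq0
\]
if $\kappa>0$, and by $n^{(1)}_\infty(0)=\min\{n^{(1),\ini},1\}$ if $\kappa=0$.
\end{enumerate}
If $\bn^\ini$ is bounded, then \eqref{eq:collapse} has exactly one solution, and $\bn_\infty(0)$ depends only on $\bn^\ini$, $\nu$, $a_1$, $a_2$ and, in case \textup{(c)}, $\kappa$.
\end{theorem}

As measures on $\Rd\times[0,T]$, the pressures therefore converge to $p_\infty$ plus the impulse $\int q\dd s$ concentrated at $t=0$.

\subsubsection{Convergence of the whole sequence}
Whether subsequences are needed depends on the regularity of the drift.

\begin{theorem}\label{thm:whole}
Suppose that $\nabla\Delta V\in L^1(0,T;L^\infty(\Rd))$. Then the whole sequence in Theorem~\ref{thm:stiff} converges, to a limit determined by $\bn^\ini$, in each of the following cases:
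\begin{enumerate}[label=\textup{(\roman*)}]
\item $n^\ini\leq1$;
\item Assumption~\ref{as:slopes} holds and $\bn^\ini$ belongs to a certain dense $G_\delta$ subset of $L^1_+$. This subset contains all bounded data, and is all of $L^1_+$ if $a_1=a_2=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d=\nu=T=1$ and $G^{(i)}(p)=-p$. There are a potential $V$, with $\partial_xV$ supported in $[0,1]$ and $\partial_x^2V\in L^\infty(0,1;C^\beta(\R))$ for every $\beta<1$, and a set $E\subset[0,1]$, such that two different limit solutions have the datum $(\one_E,0)$. Both are subsequential limits of one sequence of $k$-solutions whose data satisfy $n_k^\ini\leq\one_{[0,1]}$ and converge in $L^1$.
\end{theorem}

We do not know whether \eqref{eq:collapse} has a unique solution for every unbounded datum. This is the reason for the restriction in Theorem~\ref{thm:whole}(ii).

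\subsubsection{Method}
We use neither the Bresch--Jabin functional nor the $L^1$-bound on $k$ times the complementarity residual, on which \cite{DNS} relies. Although \eqref{eq:smooth} is not integrable in time, interpolation with the mass bounds $p_k$ in $L^1_tL^r_x$ for every finite $r$, uniformly in $k$. This allows us to carry compactness through the layer along characteristics. For that we combine the estimate of Crippa and De Lellis \cite{CDL} with the cancellation between the two species and their sum used in \cite{DS,DPSV,DNS}. Compactness of the pressure comes from comparing an energy identity with its limit, in the spirit of \cite{LX,DJK}. The rescaling in the layer follows the idea of \cite{EFG,BEG}. Bounds of order $1/t$ like \eqref{eq:smooth} are familiar for Newtonian repulsion \cite{SV}.

\section{Removal of the assumptions on the initial data}\label{sec:data}
In Sections \ref{sec:data}--\ref{sec:layer}, constants depend only on $d,\nu,T,V,G^{(i)}$ and a bound on the initial mass, unless indicated otherwise. We set
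\[
\gamma=\norm{\Delta V}_{L^\infty(Q_T)}+\max_i|G^{(i)}(0)|,\qquad H_i(p)=\frac p\nu-G^{(i)}(p),\qquad\omega(z)=z\log\Big(e+\frac1z\Big).
\]
The function $\omega$ is increasing and concave.

\subsection{Characteristics}
We use the following standard properties of $K$. It is positive and even, has unit mass, belongs to $W^{1,1}$, and satisfies $\norm{\nabla K(\cdot+z)-\nabla K}_1\leq C\omega(|z|)$. By H\"older's inequality and the Calder\'on--Zygmund estimate,
\begin{equation}\label{eq:ell}
\norm{W}_\infty+\norm{\nabla W}_\infty+\norm{\nabla^2W}_{2d}\leq C\norm{p}_{2d}.
\end{equation}
Since $K$ is positive and radially decreasing, for each $M>0$ there is $\theta=\theta(M)<1$ such that
\begin{equation}\label{eq:theta}
K\star v\leq\theta\qquad\text{whenever }0\leq v\leq1,\ \norm v_1\leq M.
\end{equation}

Let $p$ be bounded on $\Rd\times(\tau,T)$ and put $u=-\nabla(K\star p+V)$. Because $\nabla V=K\star\nabla V-\nu\nabla K\star\Delta V$, the field $u$ is bounded and has modulus of continuity $C\omega$ in $x$. It also has bounded divergence, and it lies in $L^\infty_tW^{1,r}_{\mathrm{loc}}$ for all finite $r$. Its flow $X(t,y)$, with $X(\tau,y)=y$, thus consists of homeomorphisms. We abbreviate $v(X(t,y),t)$ to $v(X)$.

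We use two facts from the DiPerna--Lions theory \cite{DL}. First,
\[
\int\phi\dd x=\int\phi(X)J\dd y,\qquad J=\exp\int_\tau^t(\nabla\cdot u)(X).
\]
Second, for bounded $c$ and $v(\tau)\in L^1\cap L^\infty$, the equation $\partial_tv+\nabla\cdot(vu)=cv$ has exactly one bounded solution. It belongs to $C([\tau,T];L^1)$ and is given by $v(X)J=v(\tau)\exp\int_\tau^tc(X)$.

Consider a $k$-solution and $\tau>0$; for bounded $k$-solutions and for limit solutions we may also take $\tau=0$. Put
\[
N_i=n^{(i)}(X),\qquad N=N_1+N_2,\qquad P=p(X),\qquad f=(W/\nu+\Delta V)(X),
\]
and $\mathbf N=(N_1,N_2)$. A superscript $0$ denotes the value at time $\tau$. For a.e.\ $y$,
\begin{equation}\label{eq:ode}
\dot N_i=N_i\big(f-H_i(P)\big),
\end{equation}
and
\begin{equation}\label{eq:jac}
\dot J=(P/\nu-f)J,\qquad N_iJ=N_i^0\exp\int_\tau^tG^{(i)}(P).
\end{equation}
In particular $\norm{n(t)}_1\leq M$ for any $M\geq e^{\gamma T}\norm{n^\ini}_1$. We fix such an $M$ and the corresponding $\theta$.

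The derivative of a Lipschitz function vanishes a.e.\ on each of its level sets. Applying this to $N$, we see that bounded solutions of $\partial_tn^{(i)}+\nabla\cdot(n^{(i)}u)=n^{(i)}c_i$, with bounded $c_i$, satisfy
\begin{equation}\label{eq:sat}
\nabla\cdot u=\sum_in^{(i)}c_i\qquad\text{a.e.\ on }\{n=1\}.
\end{equation}
As $\nabla\cdot u=(p-W)/\nu-\Delta V$, every limit solution satisfies \eqref{eq:compl}.

\subsection{A priori estimates}

\begin{lemma}[Control of the pressure]\label{lem:p}
Every $k$-solution satisfies \eqref{eq:smooth}. Moreover, for $1\leq r<\infty$ and $kt\leq1$,
\begin{equation}\label{eq:pr}
\norm{p(t)}_r\leq C(kt)^{-1+\frac1{kr}},\qquad\int_0^t\norm p_r\leq Cr\,(kt)^{\frac1{kr}}.
\end{equation}
Consequently $\int_0^T\norm p_r\dd t\leq Cr$.
\end{lemma}
\begin{proof}
We may assume $n\not\equiv0$. Let $\mu(t)=\norm{p(t)}_\infty$. Since $|\{n>1\}|\leq M$, \eqref{eq:theta} gives $W\leq1+\theta\mu$. On $[\tau,T]$ the functions $\log P(\cdot,y)$ with $N^0(y)>0$ are uniformly Lipschitz, and hence so is $\log\mu$. By \eqref{eq:ode}, uniformly in $y$,
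\[
\log P(t+h)\leq\log P(t)+\frac{kh}\nu\big(1+\nu\gamma+\theta\mu(t)-P(t)\big)+O(h^2).
\]
For small $h>0$ the right-hand side is increasing in $P(t)\in(0,\mu(t)]$. Taking the essential supremum in $y$, we find
\[
\dot\mu\leq-\frac k\nu\mu v,\qquad v:=(1-\theta)\mu-1-\nu\gamma.
\]
Hence $\dot v\leq-kv^2/\nu$ wherever $v>0$, so that $v(t)\leq\nu/(k(t-\tau))$. Letting $\tau\to0$ proves \eqref{eq:smooth}. The other bounds follow from $\norm p_r^r\leq\norm p_\infty^{r-1/k}\norm n_1$.
\end{proof}

\begin{lemma}[Control along characteristics]\label{lem:lag}
For every $k$-solution, uniformly in $\tau>0$,
\[
|X-y|+\int_\tau^T|f|\dd t\leq C,\qquad N_i+N_iJ\leq CN_i^0,\qquad C^{-1}\leq J\leq C(1+N^0).
\]
\end{lemma}
\begin{proof}
Everything except the upper bound on $J$ follows from Lemma~\ref{lem:p}, \eqref{eq:ell}, \eqref{eq:ode} and \eqref{eq:jac}. Let $t'$ be the last time in $[\tau,t]$ at which $N\geq1$, or $t'=\tau$ if there is none. Then $J(t')\leq\max\{1,CN^0\}$. On $(t',t)$ we have $P\leq1$, so $J(t)\leq CJ(t')$.
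\end{proof}

\begin{lemma}[Small times]\label{lem:early}
There is $C_1$ such that every $k$-solution satisfies
\[
\Big|\int\phi\,\big(n^{(i)}(t)-n^{(i),\ini}\big)\dd x\Big|\leq C\Big((kt)^{\frac1{2dk}}+t\,\big|G^{(i)}\big((C_1\lambda)^k\big)\big|+\norm{(n^\ini-\lambda)_+}_1\Big)
\]
whenever $\norm\phi_{W^{1,\infty}}\leq1$, $\lambda>0$ and $kt\leq1$.
\end{lemma}
\begin{proof}
We have $\int\phi\,n^{(i)}(t)\dd x=\int\phi(X)N_i^0\exp(\int_\tau^tG^{(i)}(P))\dd y$, and $|X-y|\leq C(kt)^{1/(2dk)}$ by \eqref{eq:ell} and \eqref{eq:pr}. The set $\{N^0>2\lambda\}$ carries mass at most $2\norm{(N^0-\lambda)_+}_1$. Outside it $N\leq C_1\lambda$, so the exponential differs from one by at most $Ct(\gamma+|G^{(i)}((C_1\lambda)^k)|)$. Now let $\tau\to0$.
\end{proof}

\subsection{Compactness of the densities}
We first compare two solutions of \eqref{eq:ode}. The exponent $k$ does not enter this comparison.

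\begin{lemma}\label{lem:comp}
Let $(\mathbf N,P,f)$ and $(\tilde{\mathbf N},\tilde P,\tilde f)$ be bounded functions of time satisfying \eqref{eq:ode}, with $N_i,\tilde N_i,P,\tilde P\geq0$ and $(N-\tilde N)(P-\tilde P)\geq0$. Set $D=|N_1-\tilde N_1|+|N_2-\tilde N_2|+|N-\tilde N|$. Then, almost everywhere,
\begin{align}
\dot D&\leq(|f|+\gamma)D+2\tilde N|f-\tilde f|,\label{eq:D1}\\
\ddt|N-\tilde N|&\leq\big(|f|+\max_i|H_i(P)|\big)D+\tilde N|f-\tilde f|-\frac1\nu\tilde N|P-\tilde P|.\label{eq:D2}
\end{align}
\end{lemma}
\begin{proof}
The differences $e_i=N_i-\tilde N_i$ satisfy
\[
\dot e_i=e_i\big(f-H_i(P)\big)+\tilde N_i(f-\tilde f)-\tilde N_i\big(H_i(P)-H_i(\tilde P)\big).
\]
Let $\sigma_i=\sign e_i$. Let $\sigma=\sign(N-\tilde N)$ where $N\neq\tilde N$, and $\sigma=\sign(P-\tilde P)$ elsewhere. Since $\dot e_1+\dot e_2=0$ a.e.\ on $\{N=\tilde N\}$, we have $\ddt|N-\tilde N|=\sigma(\dot e_1+\dot e_2)$. Furthermore
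\[
\sigma\big(H_i(P)-H_i(\tilde P)\big)=|H_i(P)-H_i(\tilde P)|\geq|P-\tilde P|/\nu,
\]
which gives \eqref{eq:D2}. Next, $\dot D=\sum_i(\sigma_i+\sigma)\dot e_i$. The numbers $(\sigma_i+\sigma)e_i$ are nonnegative with sum $D$, while $f-H_i(P)\leq|f|+\gamma$ and $(\sigma_i+\sigma)(H_i(P)-H_i(\tilde P))\geq0$. This gives \eqref{eq:D1}.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\bn_j$ be $k_j$-solutions, with arbitrary $k_j\geq1$, whose data converge in $L^1$ to $\bn^\ini$. Then $\{\bn_j(t):j\geq1,\ 0\leq t\leq T\}$ is relatively compact in $L^1$.
\end{proposition}
\begin{proof}
Each $\bn_j$ has compact range, so it suffices to consider a sequence $\bn_j(t_j)$ with $j\to\infty$. Choose $\tau_j>0$ such that $\norm{\bn_j(t)-\bn_j(0)}_1\leq1/j$ on $[0,\tau_j]$. We may assume $t_j>\tau_j$. We use the characteristics starting at $\tau_j$ and omit their index $j$. Note that $\mathbf N^0\to\bn^\ini$ in $L^1$. By Lemma~\ref{lem:lag},
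\begin{equation}\label{eq:tight}
\int_{|x|>R+C}n_j(t)\leq C\int_{|y|>R}N^0,\qquad\int_{\{n_j(t)>C\lambda\}}n_j(t)\leq C\int_{\{N^0>\lambda\}}N^0.
\end{equation}
The sequence is therefore tight and equi-integrable. By Vitali's theorem it remains to prove compactness in measure on each ball $B_R$.

\smallskip
\underline{Distance between trajectories.}
The trajectories that end in $B_R$ start in a fixed ball $B$, and those that start in $B$ stay in a fixed ball $B'$. The maximal function inequality for continuous Sobolev functions gives
\[
|u(x,t)-u(x',t)|\leq|x-x'|\big(h(x,t)+h(x',t)\big),\qquad x,x'\in B',
\]
where $h$ is a multiple of the maximal function of $|\nabla u|$ restricted to a larger ball. By \eqref{eq:ell} and Lemma~\ref{lem:p}, $\int_0^T\norm h_{2d}\dd t\leq C_R$. Since $J\geq1/C$, the function $g(y)=\int_{\tau_j}^Th(X)\dd t$ satisfies $\int_Bg\leq C_R$. As in \cite{CDL}, differentiating the logarithm of the distance yields
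\begin{equation}\label{eq:lusin}
\sup_t|X(t,y)-X(t,y')|\leq e^{g(y)+g(y')}|X(t_j,y)-X(t_j,y')|,\qquad y,y'\in B.
\end{equation}

\smallskip
\underline{Good trajectories.}
Fix $\eps\in(0,1)$. Choose continuous, compactly supported $\psi$ and $\chi$ with
\[
\norm{\bn^\ini-\psi}_1+\norm{\Delta V-\chi}_{L^1(B'\times(0,T))}<\eps^3.
\]
Call $y\in B$ good if \eqref{eq:ode} holds at $y$ and
\[
g(y)+N^0(y)\leq\frac1\eps,\qquad|\mathbf N^0(y)-\psi(y)|+\int_{\tau_j}^T|\Delta V-\chi|(X)\dd t\leq\eps^2.
\]
For large $j$, Chebyshev's inequality and $J\geq1/C$ show that the other points of $B$ form a set of measure at most $C_R\eps$. Let $Z_j$ be its image under $X(t_j,\cdot)$. As $J\leq C(1+N^0)$ and the functions $N^0$ are equi-integrable, $\limsup_j|Z_j|\to0$ as $\eps\to0$.

\smallskip
\underline{Conclusion.}
Let $x,x'\in B_R\setminus Z_j$ with $|x-x'|\leq\delta$. They are the images of good points $y,y'$, whose trajectories stay within $e^{2/\eps}\delta$ of each other by \eqref{eq:lusin}. The functions $\psi$ and $\chi$ are uniformly continuous, and $\int_0^T\norm{\nabla W}_\infty\dd t\leq C$. Hence, for some $\delta>0$ independent of $j$,
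\[
|\mathbf N^0(y)-\mathbf N^0(y')|+\int_{\tau_j}^T|f(t,y)-f(t,y')|\dd t\leq3\eps^2.
\]
Along both trajectories $N\leq C/\eps$. So \eqref{eq:D1} and Gronwall's lemma give
\[
|\bn_j(x,t_j)-\bn_j(x',t_j)|\leq C\eps.
\]
Partition $B_R$ into finitely many sets of diameter at most $\delta$. Outside $Z_j$, the function $\bn_j(t_j)$ is within $C\eps$ of a step function on this partition bounded by $C/\eps$. These step functions form a compact set. Since $\eps$ is arbitrary, the sequence is totally bounded in measure on $B_R$.
\end{proof}

\begin{remark}\label{rem:AA}
On a compact subset of $L^1$, convergence in distributions implies convergence in norm. Hence a sequence of curves $v_j$ with values in such a set, defined on a compact interval $I$, is relatively compact in $C(I;L^1)$ as soon as the functions $t\mapsto\int\phi\,v_j(t)$ are equicontinuous for each test function $\phi$. We call this property weak equicontinuity.
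\end{remark}

\subsection{Proof of Theorem~\ref{thm:exist}}
The estimate was proved in Lemma~\ref{lem:p}. Fix $k$, and let $\bn_j$ be bounded $k$-solutions with data $\min\{n^{(i),\ini},j\}$, as constructed in Appendix~\ref{app}. They are weakly equicontinuous at positive times by \eqref{eq:smooth} and the equation, and at $t=0$ by Lemma~\ref{lem:early}. By Proposition~\ref{prop:compact} and Remark~\ref{rem:AA}, a subsequence converges in $C([0,T];L^1)$. It is uniformly bounded on each $\Rd\times[\tau,T]$, so every term of \eqref{eq:sys} passes to the limit.\qed

\section{Stiff limit}\label{sec:stiff}

\subsection{A further a priori estimate}

\begin{lemma}\label{lem:excess}
Every $k$-solution satisfies
\[
\int_0^t\!\!\int\Big(p+\sum_in^{(i)}|G^{(i)}(p)|\Big)\leq C\big(t+\norm{(n^\ini-1)_+}_1\big).
\]
\end{lemma}
\begin{proof}
Let $\Omega=\{n(t)>1\}$, so that $|\Omega|\leq M$. Differentiating $(N-1)_+J$ gives
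\[
\ddt\int(n-1)_+=\int_\Omega\Big(\frac{W-p}\nu+\Delta V+\sum_in^{(i)}G^{(i)}(p)\Big).
\]
By \eqref{eq:theta}, $\int_\Omega W\leq M+\int_\Omega p\,(K\star\one_\Omega)\leq M+\theta\int_\Omega p$. Also $G^{(i)}\leq2\gamma-|G^{(i)}|$. Therefore
\[
\ddt\int(n-1)_++\int_\Omega\Big(\frac{1-\theta}\nu\,p+\sum_in^{(i)}|G^{(i)}(p)|\Big)\leq C.
\]
Outside $\Omega$ we have $p\leq n$ and $|G^{(i)}(p)|\leq C$. Integrate over $(\tau,t)$ and let $\tau\to0$.
\end{proof}

\subsection{Limit passage}
The next proposition is formulated so that it also applies inside the layer. Double integrals are taken over $\Rd\times I$.

\begin{proposition}[Pressure compactness]\label{prop:pressure}
Let $I$ be a compact interval and $F\subset\{1,2\}$. Let $(\mathbf m_k)$ be bounded in $C(I;L^1_+)$, with $m_k=m_k^{(1)}+m_k^{(2)}$ and
\[
\partial_tm_k^{(i)}=\nabla\cdot\big(m_k^{(i)}\nabla(K\star q_k+V_k)\big)+m_k^{(i)}c_k^{(i)},\qquad q_k=(m_k)^k\leq C,
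\]
where $c_k^{(i)}\in L^\infty$ and $c_k^{(i)}\leq C$. Assume that, as $k\to\infty$,
\begin{itemize}
\item $(\nabla V_k,\Delta V_k)\to(\nabla\bar V,\Delta\bar V)$ in $L^\infty$;
\item for $i\in F$, $m_k^{(i)}\to m^{(i)}$ in $C(I;L^1)$ and $c_k^{(i)}-g_i(q_k)\to0$ uniformly, where $g_i$ is continuous and nonincreasing;
\item for $i\notin F$, $\iint m_k^{(i)}q_k\to0$.
\end{itemize}
Then, along a subsequence, $q_k\to q$ in $L^r(\Rd\times I)$ for all $r\in[1,\infty)$. The functions $(m^{(i)})_{i\in F}$ and $q$ satisfy \eqref{eq:sys}--\eqref{eq:graph} with potential $\bar V$, growth rates $g_i$ and total density $m=\sum_{i\in F}m^{(i)}$.
\end{proposition}
\begin{proof}
\underline{Weak limits.}
Extract a subsequence such that $q_k\rightharpoonup q$ and $g_i(q_k)\rightharpoonup\bar g_i$ weakly-$*$ in $L^\infty$. Since $m_k\leq C^{1/k}$, we have $m\leq1$ and $q_k|1-m_k|\leq Cm_k/k$. Together with the hypotheses this gives
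\begin{equation}\label{eq:mq}
q_k-m_kq_k\to0,\qquad q_k-mq_k\to0\qquad\text{in }L^1.
\end{equation}
Hence $q=mq$, and $q_k\rightharpoonup q$ weakly in $L^1$ and in $L^2$. Put $u_k=-\nabla(K\star q_k+V_k)$ and $u=-\nabla(K\star q+\bar V)$. For $i\in F$ we obtain $\partial_tm^{(i)}+\nabla\cdot(m^{(i)}u)=m^{(i)}\bar g_i$. As $q$ vanishes outside $\{m=1\}$, \eqref{eq:sat} yields
\begin{equation}\label{eq:limen}
\iint q\,\nabla\cdot u=\sum_{i\in F}\iint m^{(i)}q\,\bar g_i.
\end{equation}

\smallskip
\underline{The energy identity.}
Differentiation along characteristics gives
\[
\ddt\int m_k^{k+1}=-k\int m_kq_k\,\nabla\cdot u_k+(k+1)\sum_{i=1}^2\int m_k^{(i)}q_kc_k^{(i)}.
\]
Integrate over $I$ and divide by $k+1$. Since $\int m_k^{k+1}$ and $\nabla\cdot u_k$ are bounded, \eqref{eq:mq} and the hypotheses imply
\[
\iint q_k\,\nabla\cdot u_k\leq\sum_{i\in F}\iint m^{(i)}q_kg_i(q_k)+o(1).
\]
By monotonicity, $q_kg_i(q_k)\leq qg_i(q_k)+(q_k-q)g_i(q)$. With \eqref{eq:limen} we deduce
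\[
\limsup_k\iint q_k\,\nabla\cdot u_k\leq\iint q\,\nabla\cdot u.
\]
As $\iint q_k\Delta V_k\to\iint q\Delta\bar V$, this says that $\limsup_k\mathcal B(q_k)\leq\mathcal B(q)$, where $\mathcal B(v)=\iint v(v-K\star v)$. The quadratic form $\mathcal B$ is bounded and nonnegative on $L^2$, so $\mathcal B(q_k-q)\to0$.

\smallskip
\underline{Strong convergence.}
The symbol of $\mathcal B$ is $\nu|\xi|^2/(1+\nu|\xi|^2)$. The spatial Fourier transform of $q_k-q$ is uniformly bounded, because $q_k\leq Cm_k$ and $q\leq Cm$. Splitting at $|\xi|=\delta$, we get
\[
\iint|q_k-q|^2\leq C\delta^d+C_\delta\,\mathcal B(q_k-q).
\]
Thus $q_k\to q$ in $L^2$, and $\bar g_i=g_i(q)$. Convergence in $L^1$ follows from \eqref{eq:mq} and dominated convergence, and convergence in $L^r$ from the uniform bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stiff}}
By \eqref{eq:smooth}, $p_k\leq C$ for $t\geq1/k$. The curves $t\mapsto\bn_k(\max\{t,1/k\})$ are therefore weakly equicontinuous. By Proposition~\ref{prop:compact}, a subsequence converges in $C([0,T];L^1)$ to some $\bn_\infty$. In particular
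\begin{equation}\label{eq:trace}
\bn_k(1/k)\to\bn_\infty(0)\qquad\text{in }L^1.
\end{equation}
Apply Proposition~\ref{prop:pressure} with $F=\{1,2\}$ on the intervals $[\tau,T]$, and take a diagonal subsequence. The limit $(\bn_\infty,p_\infty)$ is a limit solution, and so satisfies \eqref{eq:compl}. Since $n_k$ and $p_k$ are bounded in $L^1\cap L^\infty$ for $t\geq1/k$, we obtain \eqref{eq:conv}.

If $\bn_\infty(0)=\bn^\ini$, then $n^\ini\leq1$ by \eqref{eq:graph}. Conversely, let $n^\ini\leq1$. Lemma~\ref{lem:excess} gives
\[
\int_0^{1/k}\Big(\norm{p_k}_1+\sum_i\norm{n_k^{(i)}G^{(i)}(p_k)}_1\Big)\dd t\to0.
\]
Hence $p_k\to p_\infty$ in $L^1(Q_T)$. Interpolating with the bound in $L^1_tL^{4d}_x$ from Lemma~\ref{lem:p}, and using \eqref{eq:ell}, we also get $\int_0^{1/k}\norm{\nabla W_k}_\infty\dd t\to0$. The equation now shows that $\bn_k(t_k)\to\bn^\ini$ in distributions for any $t_k\in[0,1/k]$. By Proposition~\ref{prop:compact} this convergence holds in $L^1$. Thus $\bn_\infty(0)=\bn^\ini$, and $\bn_k\to\bn_\infty$ in $C([0,T];L^1)$.\qed

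\section{Initial layer}\label{sec:layer}
In this section we prove Theorem~\ref{thm:layer}, except for its last sentence, which is proved in Section~\ref{sec:unique}.

\subsection{Logarithmic time}
For $s\leq0$ and $t=e^{ks}/k$, define
\[
\mathbf m_k(s)=e^s\bn_k(t),\qquad q_k(s)=(m_k(s))^k=kt\,p_k(t).
\]
Then $\mathrm dt=e^{ks}\,\mathrm ds$ and $q_k\,\mathrm ds=p_k\,\mathrm dt$. Lemma~\ref{lem:p} becomes
\begin{equation}\label{eq:qk}
q_k\leq C,\qquad\norm{q_k(s)}_r\leq Ce^{s/r}.
\end{equation}
The functions $\mathbf m_k$ solve the system of Proposition~\ref{prop:pressure} in the variable $s$, with
\[
V_k(s)=e^{ks}V(t),\qquad c_k^{(i)}=1+e^{ks}G^{(i)}(e^{-ks}q_k)\leq1+\gamma.
\]

Let $i\in F$. For every $\eps>0$ we have $|G^{(i)}(p)+a_ip|\leq\eps p+C_\eps$. So $c_k^{(i)}$ is uniformly bounded, and $c_k^{(i)}-(1-a_iq_k)\to0$ uniformly for $s$ in compact subsets of $(-\infty,0)$. The curves $m_k^{(i)}$ are thus weakly equicontinuous on $(-\infty,0]$. By Proposition~\ref{prop:compact}, along a subsequence, $e^{-s}m_k^{(i)}(s)\to\rho^{(i)}(s)$ in $L^1$, locally uniformly on $(-\infty,0]$. In view of \eqref{eq:trace}, this gives (a).

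Let $i\notin F$. Then $p\leq\eps|G^{(i)}(p)|+C_\eps$ for every $\eps>0$, and Lemma~\ref{lem:excess} yields
\[
\int_{-\infty}^0\!\int m_k^{(i)}q_k\leq\int_0^{1/k}\!\!\int n_k^{(i)}p_k\leq C\eps+\frac{C_\eps M}k.
\]
Hence the left-hand side tends to zero.

Proposition~\ref{prop:pressure} now applies on compact subintervals of $(-\infty,0)$, with $\bar V=0$ and $g_i(q)=1-a_iq$. By a diagonal argument and \eqref{eq:qk},
\begin{equation}\label{eq:qconv}
q_k\to q\qquad\text{in }L^1(-\infty,0;L^r(\Rd)),\quad1\leq r<\infty.
\end{equation}
This proves the convergence of $\int_0^{1/k}p_k\dd t$. The limit system for $e^s\rho^{(i)}$ is precisely \eqref{eq:collapse}, apart from the condition at $s=-\infty$.

To verify that condition, use Lemma~\ref{lem:early} with $\lambda=e^{-s}/C_1$. For $i\in F$ we have $t|G^{(i)}(e^{-ks})|\leq C/k$. Letting $k\to\infty$ therefore gives
\[
\Big|\int\phi\,\big(\rho^{(i)}(s)-n^{(i),\ini}\big)\Big|\leq C\Big(e^{s/(2d)}+\norm{(n^\ini-e^{-s}/C_1)_+}_1\Big).
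\]
The right-hand side vanishes as $s\to-\infty$. By Proposition~\ref{prop:compact} the range of $\rho^{(i)}$ is relatively compact, so $\rho^{(i)}(s)\to n^{(i),\ini}$ in $L^1$.

\subsection{Species with infinite slope}
Choose $0<\tau_k\leq e^{-k^2}$ such that $\norm{\bn_k(\tau_k)-\bn_k^\ini}_1\leq1/k$, and use the characteristics starting at $\tau_k$. At time $1/k$,
\begin{equation}\label{eq:A}
N_iJ=N_i^0e^{-A_i},\qquad A_i:=-\int_{\tau_k}^{1/k}G^{(i)}(P)\dd t\geq-\frac\gamma k,\qquad N\leq C^{1/k}.
\end{equation}
We claim that, at the same time and for a.e.\ $y$,
\begin{equation}\label{eq:dich}
\min\big\{|A_1|+|A_2|,\ |1-N|\big\}\leq C/k.
\end{equation}
Indeed, if $N<1$ throughout $[\tau_k,1/k]$, then $P\leq1$ and $|A_i|\leq C/k$. Otherwise, after the last time at which $N\geq1$ we have $P\leq1$. Since $W\geq0$, it follows that $\dot N\geq-CN$ from then on, and so $N(1/k)\geq e^{-C/k}$.

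\smallskip
\underline{Proof of (b).}
Define $\bar n_k$ by $\bar n_k(X)J=N_2^0$ for $t\geq\tau_k$, and by $\bar n_k=N_2^0$ for $t\leq\tau_k$. For $t>\tau_k$ it solves the continuity equation without source. It satisfies \eqref{eq:tight} with $N_2^0$ in place of $N^0$, so its values lie in a fixed weakly compact subset of $L^1$. In the variable $s$ the velocity is bounded by $Ce^{s/(2d)}$, which is integrable. Hence, along a subsequence, $\bar n_k(e^{ks}/k)\rightharpoonup\bar\rho(s)$ weakly in $L^1$ for all $s\in[-\infty,0]$, where $\bar\rho$ is weakly continuous and $\bar\rho(-\infty)=n^{(2),\ini}$.

By \eqref{eq:qconv} and \eqref{eq:ell}, the velocities converge to $-\nabla U$ in $L^1_sL^\infty_x$. So $\bar\rho$ solves the stated equation. If $n^{(2),\ini}$ is bounded, the second inequality in \eqref{eq:tight}, with $\lambda>\norm{n^{(2),\ini}}_\infty$, gives $\bar\rho\leq C\lambda$.

At time $1/k$, \eqref{eq:A} and \eqref{eq:dich} imply
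\[
n_k^{(2)}\leq e^{\gamma/k}\bar n_k,\qquad\big|(1-n_k)(\bar n_k-n_k^{(2)})\big|\leq\frac Ck\,\bar n_k.
\]
The factor $1-n_k$ is bounded and converges in measure, and the other factor converges weakly in $L^1$. In the limit,
\[
n_\infty^{(2)}(0)\leq\bar\rho(0),\qquad\big(1-n_\infty(0)\big)\big(\bar\rho(0)-n_\infty^{(2)}(0)\big)=0.
\]
Together with $n_\infty(0)\leq1$ and (a), this proves (b).

\smallskip
\underline{Proof of (c).}
Here $q=0$. By \eqref{eq:qconv} and \eqref{eq:ell}, both $X(1/k,y)-y$ and $\int_{\tau_k}^{1/k}|f|\dd t$ tend to zero uniformly in $y$. Since $J\geq1/C$, also $\int_{\tau_k}^{1/k}P\dd t\to0$ in $L^1(\mathrm dy)$. Along a subsequence, therefore, $J(1/k,y)\to1$ and $\mathbf N^0(y)\to z:=\bn^\ini(y)$ for a.e.\ $y$. Assumption~\ref{as:slopes} gives, for every $\eps>0$,
\begin{equation}\label{eq:ratio}
|A_1-\kappa A_2|\leq\eps|A_2|+C_\eps/k.
\end{equation}
Fix such a $y$, and let $(w,A)$ be a limit point of $(\mathbf N(1/k,y),A_2)$, with $A\in[0,\infty]$. By \eqref{eq:A}, $w_i\leq z_i$ and $w_1+w_2\leq1$. By \eqref{eq:dich}, either $w=z$ or $w_1+w_2=1$. Hence $w_1+w_2=\min\{z_1+z_2,1\}$.

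If $\kappa>0$, then \eqref{eq:ratio} gives $w=(e^{-\kappa A}z_1,e^{-A}z_2)$. If $\kappa=0$, then either $A<\infty$ and $w_1=z_1$, or $A=\infty$ and $w_2=0$; in both cases $w_1=\min\{z_1,1\}$. Thus $w$ is determined by $z$, and $\mathbf N(1/k,\cdot)\to w$ a.e. Finally, since $N_iJ\leq CN_i^0$,
\[
\int\phi\,n_k^{(i)}(1/k)\dd x=\int\phi(X)N_iJ\dd y\to\int\phi\,w_i\dd y
\]
for every test function $\phi$. With \eqref{eq:trace}, this proves (c).\qed

\begin{remark}[An explicit collapse]
Take $d=1$, one species with slope $a\in(0,\infty)$, and $n^\ini=\Lambda\one_{(-L,L)}$ with $\Lambda>1$. Nothing happens until $s=-\log\Lambda$. Afterwards $\rho=e^{-s}\one_{(-R(s),R(s))}$, where $\dot R=-U'(R)$ and
\[
(1+\nu a)U''=aU-1\quad\text{on }(-R,R),\qquad\sqrt\nu\,U'(\pm R)=\mp U(\pm R).
\]
Put $\mu=\sqrt{a/(1+\nu a)}$. Solving gives $\dot R=\frac\mu a(\coth\mu R+\mu\sqrt\nu)^{-1}$. Hence $n_\infty(0)=\one_{(-R,R)}$, where
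\[
(1+\nu a)\log\frac{\sinh\mu R}{\sinh\mu L}+a\sqrt\nu\,(R-L)=\log\Lambda.
\]
The radius tends to the mass-preserving value $\Lambda L$ as $a\to0$, and to $L$ as $a\to\infty$.
\end{remark}

\begin{remark}[Oscillating growth rates]\label{rem:osc}
Let $G^{(2)}(p)=-p-p^2$ and $G^{(1)}(p)=\kappa(p)G^{(2)}(p)$, where $\kappa$ is smooth, $\frac12\leq\kappa\leq1$ and $|p\kappa'|\leq\frac14$. Both rates are strictly decreasing. For a sufficiently sparse sequence $k_l$, we can take $\kappa$ alternately equal to $1$ and $\frac12$ on the intervals $[k_l^{1/4},\exp(k_l^2)]$. Since $P\leq(CN^0)^k$, along each of the two alternating subsequences we have, for a.e.\ $y$ and large $k$, the bound $|A_1-\kappa A_2|\leq Ck^{-1/2}$ with the corresponding constant $\kappa$. The proof of (c) then applies. For $\bn^\ini=(\one_B,\one_B)$, with $B$ a ball, it gives two different values of $n^{(1)}_\infty(0)$, namely $\frac12\one_B$ and $\frac{\sqrt5-1}2\one_B$.
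\end{remark}

\section{Convergence of the whole sequence}

\subsection{Uniqueness}\label{sec:unique}
The following argument is modelled on the Lagrangian proof of Yudovich's theorem \cite{MP}. Szlenk \cite{Sz} proved a related result for the compressible Stokes system. In this subsection constants may depend on the solutions.

\begin{proposition}\label{prop:unique}
If $\nabla\Delta V\in L^1(0,T;L^\infty(\Rd))$, then two limit solutions with the same datum coincide.
\end{proposition}
\begin{proof}
Use the characteristics starting at $\tau=0$, and mark the second solution with a tilde. For both solutions $P$, $f$, $J$ and $1/J$ are bounded, $N$ is comparable to $N^0\leq1$, and $P=PN\leq CN^0$. Let $\Lambda(t)=1+\norm{\nabla\Delta V(t)}_\infty$ and
\[
Y=\int\big(|X-\tilde X|+|\log J-\log\tilde J|\big)N^0\dd y,\qquad\mathcal R=\int|P-\tilde P|J\dd y.
\]
For $\mathcal K=K$ or $\mathcal K=\nabla K$, we can write $\mathcal K\star(p-\tilde p)(x)$ as
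\[
\int\mathcal K(x-X)\big[(P-\tilde P)J+\tilde P(J-\tilde J)\big]\dd y+\int\big[\mathcal K(x-X)-\mathcal K(x-\tilde X)\big]\tilde P\tilde J\dd y.
\]
Using $K\star n\leq\theta$, the translation estimates for $K$ and $\nabla K$, and Jensen's inequality, we find
\[
\int n|W-\tilde W|\dd x\leq\theta\mathcal R+CY,\qquad\norm{\nabla W-\nabla\tilde W}_1\leq C\big(\mathcal R+\omega(Y)\big).
\]
Since $\tilde W$ and $\Delta V$ are Lipschitz in $x$, the first bound implies
\begin{equation}\label{eq:ff}
\int|f-\tilde f|NJ\dd y\leq\frac\theta\nu\mathcal R+C\Lambda Y.
\end{equation}
The second bound, the modulus of continuity of $\tilde u$, \eqref{eq:jac} and \eqref{eq:ff} give $\dot Y\leq C(\mathcal R+\Lambda\omega(Y))$.

Fix $\eps>0$ with $(1+2\eps)\theta<1$, and let $\mathcal E=\int(|N-\tilde N|+\eps D)J\dd y$. Lemma~\ref{lem:comp} applies because the graph \eqref{eq:graph} is monotone. Wherever $P\neq\tilde P$, one of $N,\tilde N$ equals one, so that $1-\tilde N\leq D$. Hence
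\[
\tilde N|P-\tilde P|\geq|P-\tilde P|-CD,\qquad\tilde N|f-\tilde f|\leq N|f-\tilde f|+CD.
\]
From \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:ff} we obtain
\[
\dot{\mathcal E}\leq C(\mathcal E+\Lambda Y)-\frac{1-(1+2\eps)\theta}\nu\,\mathcal R.
\]
For small $\delta>0$, the function $\Phi=\mathcal E+\delta Y$ therefore satisfies $\dot\Phi+\delta\mathcal R\leq C\Lambda\,\omega(\Phi)$ and $\Phi(0)=0$. By Osgood's lemma $\Phi=0$, and then $\mathcal R=0$. Thus $\bn=\tilde\bn$ and $p=\tilde p$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:layer}]
Let $n^\ini\leq\lambda$, and consider any solution of \eqref{eq:collapse}. On each interval $[s_1,0]$, the functions $e^s\rho^{(i)}$ and $q$ form a limit solution with zero drift and growth rates $1-a_iq$. Since $q\leq Ce^s\rho$, we have $\norm{q(s)}_1\leq Ce^s$, and so $\norm{U(s)}_\infty\leq Ce^{s/(2d)}$. Along the characteristics starting at $s_1$, the density $\rho$ therefore grows at most by a factor $C_2$ independent of $s_1$, while $\rho(X)J$ does not increase. Consequently
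\[
\int_{\{\rho(s)>2C_2\lambda\}}\rho(s)\leq\int_{\{\rho(s_1)>2\lambda\}}\rho(s_1)\leq2\norm{\rho(s_1)-\rho(-\infty)}_1.
\]
Letting $s_1\to-\infty$ gives $\rho\leq2C_2\lambda$. For $s<-\log(2C_2\lambda)$ it follows that $q=0$ and $\rho^{(i)}(s)=n^{(i),\ini}$. Two solutions thus agree for all sufficiently negative $s$, and then everywhere by Proposition~\ref{prop:unique}. In case (b), $\bar\rho$ is bounded and equals $n^{(2),\ini}$ for those $s$, so it is unique as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:whole}}
For $\mathbf z\in L^1_+$, let $\mathcal T(\mathbf z)$ be the set of all $L^1$-limits of $\bn_k(1/k)$, taken along any sequence of exponents $k\to\infty$ and any $k$-solutions whose data converge to $\mathbf z$. By \eqref{eq:trace} and Proposition~\ref{prop:unique}, the conclusion holds whenever $\mathcal T(\bn^\ini)$ is a single point. In case (i) this follows from Theorem~\ref{thm:stiff}. Under Assumption~\ref{as:slopes}, it follows from Theorem~\ref{thm:layer} for bounded data, which are dense, and for all data if $a_1=a_2=\infty$.

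It remains to show that $\{\mathbf z:\diam\mathcal T(\mathbf z)\geq\eta\}$ is closed for each $\eta>0$. Let $\mathbf z_j\to\mathbf z$ and $\mathbf w_j\in\mathcal T(\mathbf z_j)$. Choose $k_j\geq j$ and a $k_j$-solution whose datum is within $1/j$ of $\mathbf z_j$ and whose value at $1/k_j$ is within $1/j$ of $\mathbf w_j$. By Proposition~\ref{prop:compact}, a subsequence of $\mathbf w_j$ converges to an element of $\mathcal T(\mathbf z)$. Applying this to two sequences gives $\diam\mathcal T(\mathbf z)\geq\limsup_j\diam\mathcal T(\mathbf z_j)$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}
The set $E$ consists of clusters of short intervals. The drift acts in the gaps of one cluster at a time, and has no effect if the intervals are in their original position. If they have been displaced, it compresses them, and the resulting pressure displaces the next cluster. We take $n^{(2)}=0$ throughout.

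\smallskip
\underline{Construction.}
Let $j_0\geq5$ be large. For $j\geq j_0$ put $I_j=(\frac1{j+1},\frac1j)$, $\ell_j=(8/9)^j$, and
\[
\Gamma_j=\Big\{\frac1{j+1}+3l\ell_j:\ l=0,\dots,\Big\lfloor\frac{|I_j|}{3\ell_j}\Big\rfloor-1\Big\},\qquad E_j=\bigcup_{b\in\Gamma_j}[b,b+\ell_j],\qquad E=\bigcup_{j\geq j_0}E_j.
\]
Fix a smooth $\zeta$ supported in $[1,3]$ with $\zeta'>0$ on $(1,2)$. Set $V=0$ for $t>1/j_0$, and
\[
\partial_xV(x,t)=j^5\ell_j^2\sum_{b\in\Gamma_j}\zeta\Big(\frac{x-b}{\ell_j}\Big)\qquad\text{for }t\in I_j.
\]
For $t\in I_j$, the drift is supported in $\overline{I_j}$, and $\partial_x^2V\geq0$ on each $[b,b+2\ell_j]$. Moreover $\norm{\partial_x^2V(t)}_{C^\beta}\leq Cj^5\ell_j^{1-\beta}$, which is bounded in $j$ for every $\beta<1$. Both $\partial_xV$ and $\partial_x^2V$ vanish on $E$ at all times.

\smallskip
\underline{Amplification.}
For $L\geq j_0$, let $E^L$ be obtained from $E$ by translating $E_L$ to the right by $\ell_L/2$. Take any limit solution with datum $\one_{E^L}$, and let $S(t)=\int_0^t\norm p_1$. We claim that
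\begin{equation}\label{eq:claim}
S(1/j)\geq\ell_j/2\qquad\text{for }j_0\leq j\leq L.
\end{equation}
Here $K=\frac12e^{-|x|}$, so $W$ and $|\partial_xW|$ are at most $\frac12\norm p_1$. The mass does not increase, so $|\{n(t)=1\}|\leq1/j_0$. By \eqref{eq:sat},
\begin{equation}\label{eq:2p}
2p=(W+\partial_x^2V)\one_{\{n=1\}}.
\end{equation}
Suppose that \eqref{eq:claim} fails, and let $j$ be the largest index for which it does. For $z\in E_j$, denote by $z+\delta(t,z)$ the trajectory starting from $z$ if $j<L$, and from $z+\ell_L/2$ if $j=L$.

For $t<\frac1{j+1}$ the drift is supported in $[0,\frac1{j+1}]$. By \eqref{eq:2p}, the integral of $p$ outside this interval is at most $\norm p_1/(4j_0)\leq\norm p_1/20$. For $x\in[\frac1{j+1},1]$ we therefore have
\[
u(x,t)=\frac12\int\sign(x-x')e^{-|x-x'|}p(x',t)\dd x'\geq\Big(\frac{19}{40e}-\frac1{40}\Big)\norm p_1\geq\frac18\norm p_1.
\]
So the trajectories under consideration move to the right, by at most $\ell_j/4$, and do not meet the drift. If $j<L$, then $S(\frac1{j+1})\geq\ell_{j+1}/2$, and hence $\delta\geq\ell_{j+1}/16$ at time $\frac1{j+1}$.

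For $t\in I_j$ we have $|u|\leq\frac12\norm p_1+Cj^5\ell_j^2$. If $j<L$, then $S$ increases on $I_j$ by at most $(\ell_j-\ell_{j+1})/2=\ell_{j+1}/16$. Thus
\[
\frac{\ell_j}{36}-Cj^5\ell_j^2\leq\delta\leq\frac{\ell_j}4+Cj^5\ell_j^2.
\]
If $j=L$, then $|\delta-\ell_j/2|\leq\ell_j/4+Cj^5\ell_j^2$. In both cases, if $j_0$ is large,
\[
\ell_j/40\leq\delta(t,z)\leq\ell_j\qquad\text{for }t\in I_j,\ z\in E_j.
\]
Up to time $1/j$, these trajectories thus stay where $\partial_x^2V\geq0$. Along them $\dot N=Nf\geq0$ whenever $N<1$, and $N(0)=1$, so $N\equiv1$. It follows that, for $t\in I_j$ and $b\in\Gamma_j$, we have $n=1$ a.e.\ on $[b+\ell_j,b+\frac{41}{40}\ell_j]$. On this interval $2p\geq\partial_x^2V$ by \eqref{eq:2p}. Therefore
\[
S(1/j)\geq\frac12\,|I_j|\,(\#\Gamma_j)\,j^5\ell_j^2\,\zeta(41/40)\geq c\,j\,\ell_j,
\]
where $c>0$ depends only on $\zeta$. For large $j_0$ this contradicts the choice of $j$, and \eqref{eq:claim} follows.

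By the last assertion of Theorem~\ref{thm:stiff}, $k$-solutions with datum $\one_{E^L}$ satisfy $\liminf_k\norm{p_k}_{L^1(Q_1)}\geq\ell_{j_0}/2$ for every $L$. Let $L=L(k)$ tend to infinity sufficiently slowly. We obtain $k$-solutions whose data $\one_{E^{L(k)}}$ converge to $\one_E$ and for which $\norm{p_k}_{L^1(Q_1)}\geq\ell_{j_0}/4$ for all large $k$.

\smallskip
\underline{Solutions with vanishing pressure.}
Now take bounded $k$-solutions with data $e^{-2/\sqrt k}\one_E$. As long as $n_k\leq e^{-1/\sqrt k}$, the functions $p_k$, $W_k$ and $|\partial_xW_k|$ are at most $\eta=e^{-\sqrt k}$. Since $\partial_xV$ is Lipschitz and vanishes on $E$, trajectories starting in $E$ move by at most $C\eta$. Since $\partial_x^2V$ is bounded in $C^{1/2}$ and vanishes on $E$, we have $f\leq C\sqrt\eta$ along them. Hence
\[
n_k\leq\exp\big(-2/\sqrt k+C\sqrt\eta\big)<e^{-1/\sqrt k}
\]
for large $k$. By continuity of $\norm{n_k(t)}_\infty$, the bound persists on $[0,1]$, and $p_k\to0$ uniformly.

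Use the first family for odd $k$ and the second for even $k$. Theorem~\ref{thm:stiff} yields two limit solutions with datum $\one_E$, one with $p_\infty\neq0$ and one with $p_\infty=0$. Their densities differ too, since $\int n_\infty(1)=|E|-\norm{p_\infty}_{L^1(Q_1)}$.\qed

\appendix
\section{Existence of bounded solutions}\label{app}
Under the hypotheses of \cite{DNS} on the growth rates, the following statement is contained in \cite[Theorem 1.1]{DNS}. We give a proof under Assumption~\ref{as:main}.

\begin{proposition}
For every $k\geq1$ and every bounded $\bn^\ini\in L^1_+$ there is a bounded $k$-solution with datum $\bn^\ini$.
\end{proposition}
\begin{proof}
Let $n^\ini\leq\lambda$, and choose $T_0\in(0,T]$ with $T_0((2\lambda)^k/\nu+\gamma)\leq\log2$. The set
\[
\mathcal C=\{\pi\in L^\infty(Q_{T_0}):0\leq\pi\leq(2\lambda)^k\}
\]
is convex, and it is compact and metrisable in the weak-$*$ topology. Given $\pi\in\mathcal C$, let $X$ be the flow of $-\nabla(K\star\pi+V)$ from time $0$, and let $f=(K\star\pi/\nu+\Delta V)(X)$. For a.e.\ $y$, solve \eqref{eq:ode} with $P=N^k$ and $\mathbf N(0)=\bn^\ini(y)$. A nonnegative solution exists by Carath\'eodory's theorem and satisfies $N\leq2n^\ini$. By \eqref{eq:D1} it is unique and depends continuously on $f$ and on the initial value, so it is measurable in $y$. Define $\mathcal S\pi=P\circ X^{-1}\in\mathcal C$.

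We check that $\mathcal S$ is continuous. Let $\pi_j\rightharpoonup\pi$ in $\mathcal C$. Since $K\in W^{1,1}$, the time integrals of $K\star\pi_j$ and $\nabla K\star\pi_j$ along uniformly convergent curves converge to those of $K\star\pi$ and $\nabla K\star\pi$ along the limit curve. By the Arzel\`a--Ascoli theorem and uniqueness of trajectories, $X_j\to X$ and $X_j^{-1}\to X^{-1}$ pointwise. The Jacobians are uniformly bounded above and below. Approximating $\Delta V$ by continuous functions, we get $\Delta V(X_j)\to\Delta V(X)$ in $L^1_{\mathrm{loc}}$.

Along a subsequence, for a.e.\ $y$, we thus have $\int_0^tf_j\to\int_0^tf$ for all $t$. The functions
\[
N_{i,j}(t)=n^{(i),\ini}\exp\int_0^t\big(f_j-H_i(P_j)\big)
\]
are uniformly Lipschitz in $t$, and each of their limit points solves \eqref{eq:ode}. Hence $P_j\to P$ a.e. Approximating $P$ by continuous functions gives $\mathcal S\pi_j\to\mathcal S\pi$ in $L^1_{\mathrm{loc}}$. This applies to every subsequence, so $\mathcal S$ is continuous.

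By the Schauder--Tychonoff theorem, $\mathcal S$ has a fixed point. For this fixed point \eqref{eq:jac} holds, so $\bn=\mathbf N\circ X^{-1}$ is a bounded $k$-solution on $[0,T_0]$. By Lemma~\ref{lem:p}, any bounded continuation is at most a fixed constant for $t\in[T_0,T]$. The construction can therefore be repeated with a fixed time step until $T$ is reached.
\end{proof}

\end{document}
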